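\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\hull}[1]{\langle #1\rangle}

\title[A short proof of the embedding theorems for direct sums and products]{A short proof of the embedding theorems for direct sums and products in topological groups and vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dikranjan, Shakhmatov and Sp\v{e}v\'ak characterized (1) the abelian topological groups containing a direct sum or product of $\kappa$ non-trivial groups, (2) the topological vector spaces containing $\R^{(\N)}$, and (3) those containing $\R^\N$. We give short self-contained proofs of all three results. The last two come from a single argument: pass to a subsequence in which no term lies in the closed span of the later terms, and recover the coefficients of a series one at a time. Neither completions nor the theory of finite-dimensional topological vector spaces are used.
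\end{abstract}

\maketitle

We write $\N=\{0,1,2,\dots\}$. The subgroup generated by a set $A$, or by an element $a$, is denoted by $\hull{A}$, or $\hull{a}$. Products carry the Tychonoff topology and subgroups carry the induced one. This applies in particular to the direct sum $\bigoplus_{i\in I}H_i\subseteq\prod_{i\in I}H_i$ and to the groups $\Z^{(\N)}\subseteq\R^{(\N)}\subseteq\R^\N$, the first two of which consist of finitely supported sequences. An \emph{embedding} is a homomorphism (a linear map, in the case of vector spaces) that is a homeomorphism onto its image. We say that $G$ \emph{contains} $H$ if there is an embedding $H\to G$.

{\bf Throughout, groups are abelian, vector spaces are real, and topologies are Hausdorff.}

Recall that the closed neighbourhoods of $0$ form a local base in a topological group, and the closed balanced ones do so in a topological vector space. A continuous homomorphism $f$ is an embedding as soon as
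\begin{equation}\label{nets}
f(h^\alpha)\to0\ \text{ implies }\ h^\alpha\to0\quad\text{for every net }(h^\alpha)\text{ in its domain.}
\end{equation}
Indeed, constant nets show that $f$ is injective, and then \eqref{nets} says that $f^{-1}$ is continuous at $0$.

\section{Introduction}

When does a topological group or vector space contain an infinite direct sum or product? The main results of Dikranjan, Shakhmatov and Sp\v{e}v\'ak \cite{DSS} give the following answers. The terminology is recalled in Section~\ref{sec:def}.

\begin{itemize}
\item[(A)] A topological group contains a direct sum (a direct product) of $\kappa$ non-trivial groups exactly when it has a topologically independent subset of size $\kappa$ that is absolutely Cauchy summable (absolutely summable).
\item[(B)] A topological vector space contains $\R^{(\N)}$ exactly when some infinite subset of it is absolutely Cauchy summable.
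\item[(C)] A topological vector space contains $\R^\N$ exactly when it has non-zero vectors $a_0,a_1,\dots$ such that $\sum_n r_na_n$ converges for every $r\in\R^\N$.
\end{itemize}

Statements (B) and (C) remove metrizability from a theorem of Lipecki, and both metrizability and completeness from a theorem of Bessaga, Pe\l czy\'nski and Rolewicz. Statement (C) also settles a question of Hu\v{s}ek. We refer to \cite[Section 11]{DSS} for these earlier results.

The difficulty lies in (B) and (C), where no independence is assumed and a suitable subsequence has to be found. In \cite{DSS} one first takes a maximal linearly independent subset. A recursion with six inductive conditions then produces a decreasing chain of infinite sets on whose spans more and more coordinate projections are continuous, and a diagonal set is chosen \cite[Theorem 9.7]{DSS}. This step uses the closed kernel criterion for continuity of maps of finite rank. Separate continuity and openness criteria then yield (B), and (C) follows by extending the embedding to the completions. Perneck\'a and Sp\v{e}v\'ak \cite[Proposition 3.3]{PS} later recast those two criteria: the natural map $\R^{(A)}\to E$ is an embedding if and only if $A$ is absolutely Cauchy summable and no $a\in A$ lies in the closed span of $A\setminus\{a\}$. They do not treat the problem of finding such a set.

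Our proof asks only that each chosen vector lie outside the closed span of the \emph{later} ones. This is immediate to arrange, because the closed spans of the tails of the given sequence have intersection $\{0\}$. We then study the summation map on the space of \emph{all} coefficient sequences for which the series converges. Sums and products are thereby handled together, inside the given space. The result is Theorem~\ref{main}, whose half-page proof replaces everything that (B) and (C) require from Sections 9 and 10 of \cite{DSS}. We deduce (B) and (C) in Section~\ref{sec:tvs}. Before that, Section~\ref{sec:groups} uses the same choice of domain to prove (A), without the modified topologies and completions of \cite[Sections 2 and 7]{DSS}.

Several ingredients are borrowed, although we prove all of them. Lemma~\ref{blocks} is the usual gliding hump argument, as in \cite[Propositions 6.4 and 6.5]{DSS}. The passage from integer to real coefficients and the continuity estimate in Theorem~\ref{main} come from \cite[Propositions 9.2(i) and 10.1]{DSS}, and the necessity of the conditions in (A)--(C) is checked as in that paper. Obtaining continuous coefficient functionals by keeping vectors away from closed spans is a classical device in the theory of basic sequences; compare Kalton's semi-basic sequences \cite{Kal}. The related classical theorem that $\R^\N$ has no strictly weaker Hausdorff vector topology (see \cite{KPR}) is not used.

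\section{Summability and topological independence}\label{sec:def}

A family $(g_i)_{i\in I}$ in a topological group $G$ is \emph{summable} if the net of its finite sums $\sum_{i\in F}g_i$, directed by inclusion of the sets $F$, converges in $G$. The following notions are those of \cite{DSS}, except that we allow indexed families in the first two. A set is regarded as a family indexed by itself.

\begin{definition}
Let $G$ be a topological group.
\begin{itemize}
\item[(i)] A family $(a_i)_{i\in I}$ in $G$ is \emph{absolutely Cauchy summable} if each neighbourhood of $0$ contains $\hull{a_i:i\in I\setminus F}$ for some finite $F\subseteq I$.
\item[(ii)] It is \emph{absolutely summable} if $(z_ia_i)_{i\in I}$ is summable for every $z\in\Z^I$.
\item[(iii)] A set $A\subseteq G\setminus\{0\}$ is \emph{topologically independent} if to each neighbourhood $W$ of $0$ there corresponds a neighbourhood $U$ of $0$, called a \emph{$W$-witness}, with the following property: whenever a sum $\sum_{a\in F}z_aa$, with $F\subseteq A$ finite and $z\in\Z^F$, lies in $U$, all its terms $z_aa$ lie in $W$.
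\end{itemize}
\end{definition}

\begin{lemma}\label{blocks}
A family $(a_i)_{i\in I}$ in a topological group is absolutely Cauchy summable in each of the following cases:
\begin{itemize}
\item[(i)] it is absolutely summable;
\item[(ii)] $I=\N$ and the series $\sum_n z_na_n$ converges for every $z\in\Z^\N$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that a neighbourhood $U$ of $0$ contains $\hull{a_i:i\notin F}$ for no finite $F$. Choose recursively pairwise disjoint finite sets $F_0,F_1,\ldots\subseteq I$ and integers $z_i$ such that $s_j=\sum_{i\in F_j}z_ia_i\notin U$ for all $j$. In case (ii), also arrange that $\max F_j<\min F_{j+1}$. Put $z_i=0$ for all other $i$. The Cauchy condition, applied to the summable family $(z_ia_i)$ in case (i) and to the convergent series $\sum_n z_na_n$ in case (ii), gives $s_j\to0$. This is a contradiction.
\end{proof}

\section{Direct sums and products in topological groups}\label{sec:groups}

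For a subset $A$ of a topological group $G$, let $D_A$ be the subgroup of $\prod_{a\in A}\hull{a}$ consisting of the families that are summable in $G$. Define a homomorphism
\[
\sigma_A:D_A\to G,\qquad \sigma_A(h)=\sum_{a\in A}h_a .
\]
The group $D_A$ includes $\bigoplus_{a\in A}\hull{a}$, and the restriction of $\sigma_A$ to this direct sum is the \emph{Kalton map} of \cite{DSS}. By definition, $D_A$ is the whole product if and only if $A$ is absolutely summable.

\begin{proposition}\label{sigma}
If $A$ is absolutely Cauchy summable and topologically independent, then $\sigma_A$ is an embedding.
\end{proposition}

\begin{proof}
Given a closed neighbourhood $V$ of $0$, take a finite $F\subseteq A$ with $\hull{A\setminus F}\subseteq V$. Then $\sigma_A(h)\in\sum_{a\in F}h_a+V$ for all $h\in D_A$, so $\sigma_A(h)\in V+V$ for all $h$ near $0$. Hence $\sigma_A$ is continuous.

Let $W$ be a neighbourhood of $0$ and $U$ an open $W$-witness. If $\sigma_A(h)\in U$ and $b\in A$, then $\sum_{a\in F}h_a\in U$ for some finite $F\subseteq A$ containing $b$, and so $h_b\in W$. Thus $\sigma_A$ satisfies \eqref{nets}.
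\end{proof}

\begin{theorem}[{\cite[Corollaries 5.2 and 7.3]{DSS}}]\label{groups}
Let $G$ be a topological group and $\kappa$ a cardinal. The following are equivalent:
\begin{itemize}
\item[(i)] $G$ contains a direct sum (respectively, a direct product) of $\kappa$ non-trivial topological groups;
\item[(ii)] $G$ has a topologically independent subset $A$ of size $\kappa$ that is absolutely Cauchy summable (respectively, absolutely summable).
\end{itemize}
\end{theorem}

\begin{proof}
(ii)$\to$(i) In both cases $\sigma_A$ is an embedding, by Lemma~\ref{blocks}(i) and Proposition~\ref{sigma}. Its domain includes $\bigoplus_{a\in A}\hull{a}$, and equals $\prod_{a\in A}\hull{a}$ in the second case.

(i)$\to$(ii) Identify the given sum or product of groups $H_i$, $i\in I$, with a subgroup $H$ of $G$. Pick $a_i\in H_i\setminus\{0\}$ and let $A=\{a_i:i\in I\}$. Given a neighbourhood $W$ of $0$ in $G$, choose a neighbourhood $U$ of $0$ in $G$ such that $U\cap H=H\cap\prod_iV_i\subseteq W$, where $0\in V_i\subseteq H_i$ for all $i$, and $V_i=H_i$ outside a finite set $F$. This box includes $\hull{a_i:i\notin F}$, so $A$ is absolutely Cauchy summable. The box also contains every component of each of its elements, so $U$ is a $W$-witness. Finally, if $H$ is the product, then each family $(z_ia_i)$ is summable to the point of $H$ with coordinates $z_ia_i$.
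\end{proof}

\section{Closed spans of tails and the summation map}\label{sec:main}

For a sequence $(b_n)$ in a topological vector space $E$, put
\[
D=\Big\{r\in\R^\N:\ \sum_{n=0}^\infty r_nb_n\text{ converges in }E\Big\},
\qquad T(r)=\sum_{n=0}^\infty r_nb_n\quad(r\in D).
\]
Then $D$ is a linear subspace of $\R^\N$ that includes $\R^{(\N)}$. We call the linear map $T:D\to E$ the \emph{summation map} of $(b_n)$.

\begin{theorem}\label{main}
Every absolutely Cauchy summable sequence $(a_n)$ of non-zero vectors in a topological vector space $E$ has a subsequence $(b_n)$ whose summation map $T:D\to E$ is an embedding. If $E$ is sequentially complete, then moreover $D=\R^\N$.
\end{theorem}

\begin{proof}
Let $L_m$ be the closed linear span of $\{a_k:k\ge m\}$. A closed balanced neighbourhood of $0$ that includes $\hull{a_k:k\ge m}$ contains all rational combinations of these vectors (divide by a common denominator), and hence includes $L_m$. Therefore
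\begin{equation}\label{small}
\text{every neighbourhood of $0$ includes $L_m$ for all large $m$.}
\end{equation}
In particular, a non-zero vector lies outside $L_m$ for all large $m$. So we can choose $m_0<m_1<\cdots$ with $a_{m_n}\notin L_{m_{n+1}}$. Put $b_n=a_{m_n}$ and $M_n=L_{m_n}$. The closed subspace $M_n$ contains $b_k$ for all $k\ge n$, so
\begin{equation}\label{tail}
T(r)-\sum_{k<n}r_kb_k\in M_n\qquad(r\in D,\ n\in\N).
\end{equation}

Given a neighbourhood $V$ of $0$, use \eqref{small} to find $n$ with $M_n\subseteq V$. By \eqref{tail}, $T(r)\in V+V$ whenever $r\in D$ and $r_0,\dots,r_{n-1}$ are small enough. Hence $T$ is continuous.

To check \eqref{nets}, let $T(r^\alpha)\to0$. We show by induction on $n$ that $r^\alpha_n\to0$. If this holds for all indices below $n$, then
\[
y^\alpha=T(r^\alpha)-\sum_{k<n}r^\alpha_kb_k\to0,
\qquad\text{while}\qquad y^\alpha\in r^\alpha_nb_n+M_{n+1}\ \text{ by \eqref{tail}.}
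\]
Suppose that $|r^\alpha_n|\ge\varepsilon>0$ along a subnet. The scalars $1/r^\alpha_n$ are bounded there, so $y^\alpha/r^\alpha_n\to0$ along this subnet. But these vectors lie in the closed set $b_n+M_{n+1}$, which misses $0$ because $b_n\notin M_{n+1}$. This contradiction gives $r^\alpha_n\to0$. Thus $T$ is an embedding.

Finally, $\sum_{k=n}^{p}r_kb_k\in M_n$ for all $r\in\R^\N$ and $p\ge n$. By \eqref{small}, every series $\sum_k r_kb_k$ is Cauchy, which proves the last assertion.
\end{proof}

\begin{remark}
The restriction of $T$ to $\R^{(\N)}$ is the linear Kalton map of $\{b_n:n\in\N\}$, so Theorem~\ref{main} includes \cite[Theorem 10.4]{DSS}. Passing to a subsequence is necessary even for linearly independent sequences; see \cite[Examples 9.4 and 10.3]{DSS}.
\end{remark}

\section{Direct sums and products of lines in topological vector spaces}\label{sec:tvs}

\begin{theorem}[{\cite[Theorem 11.1]{DSS}}]\label{sums}
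The following properties of a topological vector space $E$ are equivalent:
\begin{itemize}
\item[(i)] $E$ contains the vector space $\R^{(\N)}$;
\item[(ii)] $E$ contains the group $\Z^{(\N)}$;
\item[(iii)] some infinite subset of $E$ is absolutely Cauchy summable.
\end{itemize}
When $E$ is complete, or just sequentially complete, one may add:
\begin{itemize}
\item[(iv)] $E$ contains the vector space $\R^\N$.
\end{itemize}
\end{theorem}

\begin{proof}
The implications (iv)$\to$(i)$\to$(ii) are trivial. For (ii)$\to$(iii), take the unit vectors of $\Z^{(\N)}$. If (iii) holds, then any sequence of distinct non-zero elements of the given set is absolutely Cauchy summable. Theorem~\ref{main} now gives (i), since $\R^{(\N)}\subseteq D$, and it gives (iv) when $E$ is sequentially complete.
\end{proof}

As in \cite{DSS}, a sequence $(a_n)$ is called \emph{$\R^\N$-convergent} if $\sum_n r_na_n$ converges for every $r\in\R^\N$, and \emph{non-trivial} if infinitely many of its terms are non-zero. Inserting zero multipliers shows that $\R^\N$-convergence passes to subsequences.

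\begin{theorem}[{\cite[Theorem 11.4]{DSS}}]\label{products}
The following properties of a topological vector space $E$ are equivalent:
\begin{itemize}
\item[(i)] $E$ contains the vector space $\R^\N$;
\item[(ii)] there is a non-trivial $\R^\N$-convergent sequence in $E$.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\to$(ii) Take the unit vectors of $\R^\N$.

(ii)$\to$(i) Delete the zero terms of the sequence. What remains is absolutely Cauchy summable by Lemma~\ref{blocks}(ii). The subsequence provided by Theorem~\ref{main} is still $\R^\N$-convergent, so the domain of the embedding $T$ is all of $\R^\N$.
\end{proof}

The metric results of Lipecki and of Bessaga, Pe\l czy\'nski and Rolewicz, as quoted in \cite[Corollaries 11.2 and 11.3]{DSS}, also follow directly from Theorem~\ref{main}.

\begin{corollary}
A metrizable (complete metrizable) topological vector space contains $\R^{(\N)}$ (respectively, $\R^\N$) if and only if each of its neighbourhoods of $0$ includes a one-dimensional subspace.
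\end{corollary}

\begin{proof}
Each neighbourhood of $0$ in $\R^{(\N)}$ includes a coordinate axis, so the condition is necessary. Conversely, take a base $(V_n)$ at $0$ with $V_{n+1}+V_{n+1}\subseteq V_n$, and vectors $a_n\ne0$ with $\R a_n\subseteq V_n$. Since $V_{n+1}+\dots+V_p\subseteq V_n$ for all $p>n$, we have $\hull{a_k:k>n}\subseteq V_n$. Hence Theorem~\ref{main} applies to $(a_n)$.
\end{proof}

\begin{remark}
Hu\v{s}ek asked whether condition (ii) of Theorem~\ref{products} yields a continuous linear injection $\R^\N\to E$. The positive answer is due to \cite[Remark 11.5]{DSS}. The proof of Theorem~\ref{main} describes such a map explicitly. Start from any non-zero term, and after each chosen term skip to a non-zero term from which on the closed span of the sequence omits the chosen one. The summation map of the resulting subsequence is an embedding of $\R^\N$.
\end{remark}

\begin{thebibliography}{9}

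\bibitem{DSS} D. Dikranjan, D. Shakhmatov and J. Sp\v{e}v\'ak, \emph{Direct sums and products in topological groups and vector spaces}, J. Math. Anal. Appl. \textbf{437} (2016), 1257--1282. Statement numbers refer to arXiv:1508.00667.

\bibitem{Kal} N. J. Kalton, \emph{Basic sequences in $F$-spaces and their applications}, Proc. Edinburgh Math. Soc. (2) \textbf{19} (1974/75), 151--167.

\bibitem{KPR} N. J. Kalton, N. T. Peck and J. W. Roberts, \emph{An $F$-space sampler}, London Math. Soc. Lecture Note Ser. 89, Cambridge University Press, 1984.

\bibitem{PS} E. Perneck\'a and J. Sp\v{e}v\'ak, \emph{Topological groups with invariant linear spans}, arXiv:2007.11254.

\end{thebibliography}

\end{document}
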